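\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lc}{L^2_{\mathrm{comp}}}
\newcommand{\jx}{\langle x\rangle}

\title[Resonances and viscosity limit in higher dimensions]{Resonances and viscosity limit in higher dimensions:\\ periodic media and the Wigner-von Neumann Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define resonances for long-range and oscillating perturbations of periodic elliptic operators in any dimension. Away from a discrete set of thresholds, we prove that they are the viscosity limits of the eigenvalues produced by a complex absorbing potential. For the Wigner-von Neumann Hamiltonian in dimension $d\ge2$, the same holds between zero and the first Bragg energy, and fails at every higher energy. There the spectrum is a natural boundary of the resolvent, and it is contained in the limit set of the eigenvalues.
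\end{abstract}

\section{Introduction}

We study the operator
\[
P=-\nabla\cdot a(x)\nabla+V(x)\quad\text{on } L^2(\R^d),
\]
its resonances, and their approximation by a complex absorbing potential. The real symmetric matrix $a$ and the real function $V$ are bounded and measurable, and $a$ is uniformly positive. Kameoka and Nakamura \cite{KN} treated one dimensional Schr\"odinger operators with potentials such as $\sin 2x/x$. In higher dimensions the coefficients may oscillate along a lattice or in the radial direction, and the two cases turn out to be very different.

Let $\Gamma\subset\R^d$ be a lattice with basis $e_1,\dots,e_d$. We set $\tau_\gamma f(x)=f(x+\gamma)$ and $\partial_\Gamma^\alpha=\prod_j(\tau_{e_j}-1)^{\alpha_j}$. We write $f\in S^m_\Gamma$ if there are $C_0,L>0$ such that
\begin{equation}\label{eq-S}
|\partial_\Gamma^\alpha f(x)|\le C_0L^{|\alpha|}|\alpha|!\,\jx^{m-|\alpha|}\quad\text{for all }\alpha\text{ and }x.
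\end{equation}
This requires no smoothness. Every $S_\Gamma^m$ contains the bounded exponentially decaying functions. It also contains a locally bounded $f$ such that $f(x)=\tilde f(x,x)$ for large $|x|$, where $\tilde f(w,y)$ is $\Gamma$-periodic in $y$, and is holomorphic in $w$ and $O(|w|^m)$ on a set $\{|\re w|>R_0,\ |\im w|<c|\re w|\}$. Indeed, \eqref{eq-S} then follows from Cauchy's inequalities if $|x|\ge C(1+|\alpha|)$, and from the triangle inequality otherwise. We make one of the following assumptions, with some $\mu>0$.

\begin{assumption}\label{ass-1}
There are $\Gamma$-periodic $a_\per$ and $V_\per$ such that $a-a_\per$ and $V-V_\per$ belong to $S_\Gamma^{-\mu}$.
\end{assumption}

\begin{assumption}\label{ass-2}
We have $d\ge2$ and $a=1$. The $L^\infty(\mathbb S^{d-1})$-valued function $r\mapsto V(r\,\cdot)$, extended by zero to $r\le0$, belongs to $S^{-\mu}_{\pi\mathbb Z}$.
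\end{assumption}

Assumption~\ref{ass-1} covers a crystal with discontinuous coefficients, a local defect and a Coulomb tail. It also covers products of periodic functions with decaying dilation analytic ones. Assumption~\ref{ass-2} covers $\lambda\sin(2|x|)/|x|$, and the original potential of von Neumann and Wigner (\cite{NW}, \cite[Section XIII.13]{RS}),
\begin{equation}\label{eq-NW}
V=-32\sin r\,\frac{g^3\cos r-3g^2\sin^3r+g\cos r+\sin^3r}{(1+g^2)^2},\quad g=2r-\sin2r,\quad r=|x|.
\end{equation}
This potential is outside the scope of \cite{KN}. Here we simply replace $g$ by $2w-\sin 2y$ to obtain $\tilde f(w,y)$.

Under Assumption~\ref{ass-1}, let $P_\per$ be the periodic operator, and let
\[
H(k)=(D+k)\cdot a_\per(D+k)+V_\per\quad\text{on }L^2(\R^d/\Gamma),\qquad D=-i\nabla,
\]
be its Bloch Hamiltonians. Let $\mathcal V(k,E)\subset\R^d$ be the convex hull of the group velocities $(u,\nabla_kH(k)u)$, where $u$ runs over the unit vectors of $\ker(H(k)-E)$. The set of thresholds is
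\[
\mathcal T=\{E\in\R\mid 0\in\mathcal V(k,E)\text{ for some }k\in\R^d\}.
\]
We set $I=\R\setminus\mathcal T$ under Assumption~\ref{ass-1}, and $I=(0,1)$ under Assumption~\ref{ass-2}. We write $R_+(z)=(z-P)^{-1}$ for $\im z>0$.

\begin{thm}\label{thm-1}
The set $\mathcal T$ has no finite accumulation point. Under Assumption~\ref{ass-1} or \ref{ass-2}, there is a complex neighborhood $\Omega$ of $I$ to which $(f,R_+(z)g)$ continues meromorphically for all $f,g\in\Lc(\R^d)$.
\end{thm}

\begin{defi}
For $z\in\Omega$, let $m_z$ be the rank of the form $(f,g)\mapsto\oint(f,R_+(\zeta)g)\,d\zeta$ on $\Lc(\R^d)$, where the integral is over a small circle around $z$. We call $z$ a resonance of multiplicity $m_z$ if $m_z>0$.
\end{defi}

The proof shows that the poles lie in the set of resonances, that this set is discrete in $\Omega$, and that $m_z<\infty$. Next we add the complex absorbing potential:
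\[
P_\varepsilon=P-i\varepsilon|x|^2,\qquad\varepsilon>0.
\]
This operator, defined as a form sum, has compact resolvent. We count its eigenvalues with algebraic multiplicity, and $B(z,\rho)$ denotes the disc with center $z$ and radius $\rho$.

\begin{thm}\label{thm-2}
Under Assumption~\ref{ass-1} or \ref{ass-2}, the eigenvalues of $P_\varepsilon$ converge in $\Omega$ to the resonances. That is, if $z\in\Omega$ and $\rho>0$ is small enough, then
\[
\#\,\sigma(P_\varepsilon)\cap B(z,\rho)=m_z\quad\text{for all sufficiently small }\varepsilon>0.
\]
\end{thm}

\begin{remark}\label{rem-Q}
We prove this with $|x|^2$ replaced by any $Q\ge0$ such that $Q\in S^m_\Gamma$ and $1+Q\ge c\jx^m$ for some $m>0$. Under Assumption~\ref{ass-2}, the class is taken in the radial variable. An example is $Q=(|x|-R)_+^2$.
\end{remark}

\begin{remark}
No condition is imposed on band crossings or on the geometry of the Fermi surface. If $P_\per=-d^2/dx^2$ and $\Gamma=\pi\mathbb Z$, then $\mathcal T=\{0,1,4,9,\dots\}$. We then recover the two theorems of \cite{KN}, although not the explicit description of $\Omega$ given there.
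\end{remark}

Zworski \cite[Example 4]{Z} asked for a Schr\"odinger operator whose limit set of eigenvalues is not discrete, and proposed the potential $\sin x/x$. By \cite{KN}, on the line the limit set is discrete near every energy other than the thresholds. In all higher dimensions the opposite is true above the first Bragg energy, which is $E=1$ in our normalization. Let
\[
\Sigma=\bigl\{z\in\C\bigm|\operatorname{dist}(z,\sigma(P_\varepsilon))\to0\text{ as }\varepsilon\to+0\bigr\}.
\]

\begin{thm}\label{thm-3}
Suppose that Assumption~\ref{ass-2} holds with $\mu>1/2$, that $V$ is radial, and that
\[
V(r)=\lambda r^{-\mu}\sin2r+O(r^{-\mu-1})\quad\text{as }r\to\infty,\qquad\lambda\ne0.
\]
\begin{enumerate}
\item For all $f$ in a residual subset of $L^2(\{|x|<1\})$, the function $(f,R_+(z)f)$ has no meromorphic continuation through any point of $[1,\infty)$.
\item Every point of $[1,\infty)$ is a limit of non-real points of $\Sigma$. In particular, $[1,\infty)\subset\Sigma$.
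\end{enumerate}
\end{thm}

Theorem~\ref{thm-3} applies to $\sin(2|x|)/|x|$, and to \eqref{eq-NW}, for which $\mu=1$ and $\lambda=-8$. Thus for the original Wigner-von Neumann Hamiltonian in $\R^3$, resonance theory is available near a positive energy $E$ if and only if $E<1$. The same holds for $\jx^{-\mu}\sin(2|x|)$, however large $\mu$ is. We do not determine the whole of $\Sigma$, nor the behavior at $\mathcal T$ in Theorem~\ref{thm-2}.

The proofs of Theorems~\ref{thm-1} and \ref{thm-2} start from the periodic distortion in the Fourier space of \cite{KN}, which is modeled on the conjugate operator of Nakamura \cite{N2}. Such a distortion commutes with periodic coefficients. The difficulty is that one vector field must push all the bands at energy $E$ into the lower half plane, also where they cross. This is possible when $E\notin\mathcal T$, and $\mathcal T$ is small because it consists locally of critical values of a real analytic function. A multiplier argument then turns the Mourre estimate into a resolvent bound which is uniform in $\varepsilon$. It replaces the semiclassical analysis of \cite{KN}, and needs no regularity of the coefficients.

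Theorem~\ref{thm-3} is caused by trapping. The radial momentum $(E-\nu^2/r^2)^{1/2}$ of a wave with angular momentum $\nu$ takes every value in $(0,\sqrt E)$. If $E>1$, it takes the Bragg value $1$ at some radius. A small part of the wave is reflected there, and returns to the centrifugal barrier. We show that this forces resonances of the partial waves to approach $E$ as $\nu\to\infty$.

The complex absorbing potential method comes from chemistry, see \cite{RM}. Its convergence was proved by Zworski \cite{Z} for compactly supported potentials, by Xiong \cite{X1}, \cite{X2}, \cite{X3} for exterior dilation analytic potentials, exponentially decaying potentials and black boxes, and by Kameoka \cite{Ka} for Stark Hamiltonians. Related viscosity limits are studied in \cite{DZ} and \cite{GZ}. In periodic media perfectly matched layers fail, and slowly increasing absorbers were proposed in their place in \cite{OZAJ}. We know of no earlier proof that they give the resonances.

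G\'erard \cite{G} defined resonances for exponentially decaying perturbations of periodic Schr\"odinger operators by deforming the quasi-momentum, and such deformations are used numerically in \cite{DGLLR}. G\'erard and Nier \cite{GN} built a Mourre theory for periodic operators from a stratification of the Bloch variety. Our definition of $\mathcal T$ is in the spirit of the nonsmooth Sard theorem of \cite{BDL}. Engelmann, M\o ller and Rasmussen \cite{EMR} showed that a Mourre estimate and factorial commutator bounds move the essential spectrum; this is essentially the case $\varepsilon=0$ of Lemma~\ref{lem-res}. For $\sin(2|x|)/|x|$, the limiting absorption principle holds also above the Bragg energy, see \cite{DMR} and the discussion in \cite{JM}. So it does not detect the obstruction in Theorem~\ref{thm-3}.

In Section 2 we construct the distortion and prove the Mourre estimates. Section 3 contains the proofs of Theorems~\ref{thm-1} and \ref{thm-2}, and Section 4 that of Theorem~\ref{thm-3}. Inner products are antilinear in the first variable.

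\section{Periodic distortion}

Let $v(\xi)=\sum_{\beta\in\Gamma_0}v_\beta e^{i\beta\cdot\xi}$ be an $\R^d$-valued trigonometric polynomial, where $\Gamma_0\subset\Gamma$ is finite and contains $0$. Under Assumption~\ref{ass-1} we set
\[
A=\tfrac12\bigl(x\cdot v(D)+v(D)\cdot x\bigr)=\sum_{\beta\in\Gamma_0}b_\beta(x)\tau_\beta,\qquad b_\beta(x)=v_\beta\cdot(x+\beta/2).
\]
This operator generates the flow of $v$ in the Fourier space. It commutes with $\Gamma$-periodic functions, and $i[D,A]=v(D)$. We write $\mathbf D=D$.

Under Assumption~\ref{ass-2} we identify $L^2(\R^d)$ with $L^2(\R_+;L^2(\mathbb S^{d-1}))$ by $u\mapsto r^{(d-1)/2}u$. Then $-i\nabla$ becomes
\[
\mathbf D=\Bigl(D_r+\frac{i(d-1)}{2r},\ Y\Bigr),\qquad Y=-ir^{-1}\nabla_{\mathbb S^{d-1}}.
\]
We let $\Gamma=\pi\mathbb Z$ act on $r$, take $v$ real valued, and set
\[
A=\sum_{\beta\in\Gamma_0}b_\beta(r)\tau_\beta,\qquad b_\beta(r)=v_\beta\,b(r+\beta/2).
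\]
Here $b$ is a real smooth function which equals $r$ for large $r$ and vanishes for $r\le1+\max|\beta|/2$. Thus $A=1_{r\ge1}A1_{r\ge1}$. In this case the variable $x$ in Lemma~\ref{lem-ad} stands for $r\in\R$.

In both cases $A$ is symmetric on $\Lc$. Each $b_\beta$ is smooth and scalar, and it is affine on every component of the complement of some ball.

\subsection{Analyticity}

We write $\ad_AT=[A,T]$.

\begin{lemma}\label{lem-ad}
Let $f$ satisfy \eqref{eq-S}, and let $\gamma_0\in\Gamma_0$ and $s\in\R$. Then $\ad_A^n(f\tau_{\gamma_0})$ is a finite sum of terms $g\tau_\gamma$ with $g=O(\jx^m)$, and
\[
\bigl\|\jx^{-s}\ad_A^n(f\tau_{\gamma_0})\jx^{s-m}\bigr\|\le C_0C^{n+1}n!,\qquad n\ge0,
\]
where $C$ depends only on $A$, $L$, $m$ and $s$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and set $w(x)=n+|x|$. With a constant $N\ge1$ chosen below, we define
\[
|f|_j=\max_{|\alpha|\le j}\sup_x\,w^{-m}\Bigl(\frac w{Nn}\Bigr)^{|\alpha|}|\partial_\Gamma^\alpha f|,\qquad0\le j\le n.
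\]
We have $|f|_n\le C_0C^n$. For $|x|\ge n$ this follows from \eqref{eq-S} and $|\alpha|!\le n^{|\alpha|}$. For $|x|\le n$ it follows from $|\partial_\Gamma^\alpha f(x)|\le2^{|\alpha|}\sup_{|y|\le Cn}|f(y)|$.

All the translations $\tau_\gamma$ which occur satisfy $|\gamma|\le C_1n$, with $C_1$ depending on $\Gamma_0$. We have
\[
[b_\beta\tau_\beta,f\tau_\gamma]=g\tau_{\beta+\gamma},\qquad g=b_\beta(\tau_\beta f-f)+(b_\beta-\tau_\gamma b_\beta)f.
\]
We claim that, for any function $f$ and $1\le j\le n$,
\begin{equation}\label{eq-step}
|g|_{j-1}\le Cn|f|_j.
\end{equation}

Let $|\alpha|\le j-1$. First suppose $|x|\ge C_2n$. If $C_2$ is large, $b_\beta$ is affine on a ball containing all the points involved in $\partial_\Gamma^\alpha g(x)$. There $b_\beta-\tau_\gamma b_\beta$ is a constant of size $O(n)$, so the second term of $g$ obeys \eqref{eq-step}. The function $h=\tau_\beta f-f$ is a sum of boundedly many bounded translates of the $\pm(\tau_{e_i}-1)f$. A bounded translation changes $w^t$, for $|t|\le n+|m|$, by a bounded factor. Hence
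\[
|\partial_\Gamma^{\alpha'}h|\le C|f|_j\,w^m(Nn/w)^{|\alpha'|+1},\qquad|\alpha'|\le j-1.
\]
Since $b_\beta$ is affine, $\partial_\Gamma^\alpha(b_\beta h)$ is the sum of $b_\beta\partial_\Gamma^\alpha h$ and of $|\alpha|$ terms of the form $O(1)\tau_{e_i}\partial_\Gamma^{\alpha'}h$ with $|\alpha'|=|\alpha|-1$. As $|b_\beta|\le Cw$, we get
\[
|\partial_\Gamma^\alpha(b_\beta h)|\le C(Nn+n)|f|_j\,w^m(Nn/w)^{|\alpha|}.
\]
Next suppose $|x|\le C_2n$. Then $w$ is comparable to $n$ at all the points involved, and $|\partial_\Gamma^\alpha g(x)|\le2^{|\alpha|}Cn\,w^m|f|_0$. We choose $N=2(1+C_2)$, so that $w/(Nn)\le1/2$. This proves \eqref{eq-step}.

After $n$ steps we obtain at most $(\#\Gamma_0)^n$ terms $g\tau_\gamma$, with $|g|\le C_0C^nn^nw^m$. Replacing $w$ by $\jx$, and moving a power of $\jx$ through $\tau_\gamma$, cost only fixed powers of $Cn$. Since $n^n\le e^nn!$, the lemma follows.
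\end{proof}

Let $Q$ be as in Remark~\ref{rem-Q}, and let $\mathcal H_Q$ be the space with norm $\|u\|_Q=\|(1+Q)^{1/2}u\|$.

\begin{lemma}\label{lem-an}
The operator $A$ is essentially self-adjoint on $\Lc$. There is $\theta_0>0$ such that $U_\theta=e^{i\theta A}$ has the following properties.
\begin{enumerate}
\item For $f\in\Lc$, the vector $U_\theta f$ extends holomorphically to $|\theta|<\theta_0$. Moreover $\|U_\theta f\|\le C\|f\|$ if $f$ is supported in a fixed ball. For each such $\theta$, the space $U_\theta\Lc$ is dense in $L^2$.
\item For real $|\theta|<\theta_0$, the operator $U_\theta$ preserves $H^1$ and $\mathcal H_Q$. The forms $P(\theta)=U_\theta PU_\theta^{-1}$ and $Q(\theta)=U_\theta QU_\theta^{-1}$ extend to bounded holomorphic families, in $|\theta|<\theta_0$, of bounded forms on $H^1$ and $\mathcal H_Q$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A$ enlarges supports by a bounded distance. On functions supported in $|x|\le R$ its norm is $O(1+R)$, in both $L^2$ and $H^1$. Hence $\sum(i\theta)^nA^nf/n!$ converges in a disc independent of $f\in\Lc$. It converges also with polynomial weights, and in $H^1$ if $f\in H^1$. Nelson's analytic vector theorem gives the essential self-adjointness. Suppose that $g$ is orthogonal to $U_{\theta}\Lc$. Since $A$ preserves $\Lc$, all the derivatives of $\zeta\mapsto(g,U_\zeta f)$ vanish at $\theta$. Thus $(g,f)=0$ for all $f\in\Lc$, and (1) is proved.

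For $T=a,V,Q,\mathbf D$ we set $T(\theta)=\sum(i\theta)^n\ad_A^nT/n!$. Periodic functions belong to $S_\Gamma^0$. By Lemma~\ref{lem-ad}, for small $|\theta|$ the series for $a$ and $V$ converge in norm on $L^2$, and that for $Q$ converges as a form on $\mathcal H_Q$.

The series for $\mathbf D$ converges in norm from $H^1$ to $L^2$. Indeed, $[A,D]=i\sum(\nabla b_\beta)\tau_\beta$ with $\nabla b_\beta\in S^0_\Gamma$, and likewise for $D_r$. In the radial case $[A,r^{-1}]=[A,1_{r\ge1}r^{-1}]$, and $1_{r\ge1}r^{-1}\in S_\Gamma^{-1}$. So $\ad_A^nY=O(C^nn!)Y$.

Multiplying the power series, we get $(U_{-\theta}g,TU_{-\theta}f)=(g,T(\theta)f)$ for small real $\theta$ and compactly supported $f,g\in H^1$. This shows that $U_{-\theta}$ is bounded on $H^1$ and on $\mathcal H_Q$, and that
\[
P(\theta)=\mathbf D(\bar\theta)^*a(\theta)\mathbf D(\theta)+V(\theta).\qedhere
\]
\end{proof}

\subsection{Thresholds}

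\begin{lemma}\label{lem-T}
The set $\mathcal T$ has no finite accumulation point.
\end{lemma}

\begin{proof}
Suppose that $0\in\mathcal V(k_n,E_n)$, with distinct $E_n\to E_*$. A translation of $k$ by the dual lattice replaces $H(k)$ by a unitarily equivalent operator. So we may assume $k_n\to k_*$.

For $k$ near $k_*$, the spectral subspace of $H(k)$ for the eigenvalues near $E_*$ has an orthonormal basis $\varphi_1(k),\dots,\varphi_N(k)$ which is real analytic in $k$ with values in $H^1$. It is obtained from the Riesz projection by orthonormalization. Let $h(k)$ be the matrix of $H(k)$ in this basis. For $c\in\C^N$ and $u(k)=\sum c_j\varphi_j(k)$, we have
\[
(u(k),(H(k)-E)u(k))=(c,(h(k)-E)c).
\]
Differentiating, we find $(u,\nabla_kHu)=(c,\nabla_kh\,c)$ at any point where $h(k)c=Ec$.

Consider the real analytic function
\[
\Phi(k,X)=\operatorname{tr}X^*h(k)X,
\]
where $X$ runs over the sphere of complex $N\times(d+1)$ matrices with $\operatorname{tr}X^*X=1$. By Carath\'eodory's theorem, for large $n$ there are unit vectors $c_0,\dots,c_d\in\ker(h(k_n)-E_n)$ and weights $t_j\ge0$ with
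\[
\sum t_j=1,\qquad\sum t_j(c_j,\nabla_kh(k_n)c_j)=0.
\]
Let $X_n$ have the columns $\sqrt{t_j}\,c_j$. Then $h(k_n)X_n=E_nX_n$ and $\nabla_k\Phi(k_n,X_n)=0$. So $(k_n,X_n)$ is a critical point of $\Phi$, with critical value $E_n$. But a real analytic function takes only finitely many values at the critical points in a compact set \cite{SS}. This is a contradiction.
\end{proof}

\subsection{The Mourre estimate}

Fix a large $E_0$, and set $\Lambda=P+E_0\ge1$ and $\|u\|_{\pm1}=\|\Lambda^{\pm1/2}u\|$. These are norms on $H^{\pm1}$. Let $M=i[P,A]=-P'(0)$.

\begin{lemma}\label{lem-M}
Let $E\in I$. We can choose $v$, a constant $\kappa\ge1$, and a finite rank operator $K\ge0$ on $L^2$ such that
\begin{equation}\label{eq-M}
(u,Mu)+\kappa\|(P-E)u\|_{-1}^2+(u,Ku)\ge\kappa^{-1}\|u\|_1^2,\qquad u\in H^1.
\end{equation}
If $P=P_\per$, we can take $K=0$.
\end{lemma}

\begin{proof}
\emph{The periodic operator.} Fix $k$. Since $0\notin\mathcal V(k,E)$, there is $v\in\R^d$ such that $v\cdot\nabla_kH(k)$ is positive definite on $\ker(H(k)-E)$. With $\Lambda(k)=H(k)+E_0$, we then have, for large $\kappa$,
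\begin{equation}\label{eq-fib}
v\cdot\nabla_kH(k)+\kappa(H(k)-E)\Lambda(k)^{-1}(H(k)-E)\ge\kappa^{-1}\Lambda(k).
\end{equation}
Otherwise there would be unit vectors $u_n\in H^1(\R^d/\Gamma)$ with $(H(k)-E)u_n\to0$ in $H^{-1}$ and $\limsup(u_n,v\cdot\nabla_kHu_n)\le0$. By the compactness of the resolvent, a subsequence would converge in $H^1$ to a nonzero element of the kernel, which is impossible.

After increasing $\kappa$, the inequality \eqref{eq-fib} is stable under small changes of $k$ and $v$. It is also convex in $v$. A partition of unity on the dual torus thus gives a continuous periodic $v(k)$ satisfying \eqref{eq-fib} for all $k$, with one $\kappa$. By uniform approximation we may take $v$ to be a trigonometric polynomial. The Bloch decomposition of
\[
M_\per=i[P_\per,A]=v(D)\cdot a_\per D+D\cdot a_\per v(D)
\]
is $v(k)\cdot\nabla_kH(k)$. Integrating \eqref{eq-fib} over $k$ gives \eqref{eq-M} for $P_\per$, with $K=0$.

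\emph{Reduction to sequences.} In the general case, suppose that \eqref{eq-M} fails for every $\kappa=n$ and $K=n\Pi_n$, where the $\Pi_n$ are finite rank projections increasing to the identity. Then there are $u_n$ with
\begin{equation}\label{eq-W}
\|u_n\|_1=1,\quad u_n\rightharpoonup0,\quad\|(P-E)u_n\|_{-1}\to0,\quad\limsup(u_n,Mu_n)\le0.
\end{equation}
By Rellich's theorem, $u_n\to0$ in $L^2_{\mathrm{loc}}$. Testing $(P-E)u_n$ against $\chi^2u_n$, with $\chi\in C_c^\infty$, shows that $u_n\to0$ in $H^1_{\mathrm{loc}}$. It remains to show that \eqref{eq-W} is impossible.

\emph{Assumption~\ref{ass-1}.} We take the $v$ constructed above. By Lemma~\ref{lem-ad}, the forms $P-P_\per$ and $M-M_\per$ are finite sums of terms $D^\alpha g\tau_\gamma D^{\alpha'}$, with $|\alpha|,|\alpha'|\le1$ and $g=O(\jx^{-\mu})$. Hence $(P_\per-E)u_n\to0$ in $H^{-1}$, and $(u_n,(M-M_\per)u_n)\to0$. This contradicts \eqref{eq-M} for $P_\per$.

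\emph{Assumption~\ref{ass-2}.} Fix $\xi_0$ with $\sqrt E<\xi_0<1$. Since $[-\xi_0,\xi_0]$ is shorter than the period $2$, there is an odd trigonometric polynomial $v$ of period $2$ with $v'\ge1$ on this interval.

Changing $u_n$ by $o(1)$ in $H^1$, we may assume that it is supported in $r\ge R_n$, where $R_n\to\infty$. The terms containing $V$ or $(d-1)/(2r)$ then contribute $o(1)$. For large $r$ we have $i[D_r,A]=v(D_r)$ and
\[
i[r^{-1},A]=\sum_\beta i\beta v_\beta\frac{r+\beta/2}{r}\,\tau_\beta\,r^{-1}=\bigl(v'(D_r)+O(r^{-1})\bigr)r^{-1}.
\]
Using the Fourier transform in $r$, we define measures on $\R$ by $dm_n=\|\widehat{u_n}(\xi)\|^2d\xi$ and $dm_n'=\|\widehat{Yu_n}(\xi)\|^2d\xi$. The masses of $(1+\xi^2)m_n$ and $m_n'$ are bounded, and
\begin{equation}\label{eq-rad}
(u_n,Mu_n)=2\int\xi v(\xi)\,dm_n+2\int v'(\xi)\,dm_n'+o(1).
\end{equation}

We test $(P-E)u_n$ against $\bar q(D_r)u_n$, where $q$ is a constant plus the Fourier transform of a $C_c^\infty$ function. Since $Y\bar q(D_r)u_n=\bar q(D_r)Yu_n+o(1)$, we obtain
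\[
\int q(\xi)\bigl((\xi^2-E)\,dm_n+dm_n'\bigr)\to0.
\]
By density, this holds for every continuous $q$ which is constant for large $|\xi|$. Take $q\ge0$ which vanishes on $|\xi|\le\sqrt E$ and equals $1$ on $|\xi|\ge\xi_0$. We see that the masses of $(1+\xi^2)m_n$ and $m_n'$ on $|\xi|\ge\xi_0$ tend to zero. Now \eqref{eq-rad} and the case $q=1$ give
\[
(u_n,Mu_n)\ge2\int\xi^2dm_n+2\int dm_n'+o(1)=2E\|u_n\|^2+o(1).
\]
Since $(E+E_0)\|u_n\|^2\to1$, this contradicts \eqref{eq-W}.
\end{proof}

\section{Viscosity limit}

Fix $E\in I$, and let $A$, $\kappa$ and $K$ be as in Lemma~\ref{lem-M}. For $0\le\varepsilon\le1$ we consider the form
\[
P_\varepsilon(\theta)=P(\theta)-i\varepsilon Q(\theta).
\]
Its domain is $H^1\cap\mathcal H_Q$ if $\varepsilon>0$, and $H^1$ if $\varepsilon=0$; in particular $P_0=P$. After decreasing $\theta_0$, we have
\[
\re\bigl[(1+i)(u,(P_\varepsilon(\theta)-z)u)\bigr]\ge\tfrac12\bigl(\|u\|_1^2+\varepsilon\|u\|_Q^2\bigr)
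\]
for $|\theta|<\theta_0$ and $\im z>\re z+E_0+1$. So the form defines a closed operator, whose resolvent at such $z$ is holomorphic in $\theta$. For these $z$ and for $f,g\in\Lc$,
\begin{equation}\label{eq-id}
(f,(z-P_\varepsilon)^{-1}g)=(U_{\bar\theta}f,(z-P_\varepsilon(\theta))^{-1}U_\theta g).
\end{equation}
This is clear for real $\theta$, and follows for $|\theta|<\theta_0$ by analyticity.

We also note that $\Lambda^{-1}$ is bounded on $\mathcal H_Q$. Indeed, let $w$ be a bounded truncation of $\jx^{m/2}$, with $m$ as in Remark~\ref{rem-Q}. Then $|\nabla w|\le Cw$, and for large $E_0$
\[
\re(w^2u,\Lambda u)=(wu,\Lambda wu)-(u,(\nabla w\cdot a\nabla w)u)\ge\|wu\|^2.
\]

\begin{lemma}\label{lem-res}
Let $\delta>0$ be sufficiently small, and set
\[
\rho_E=\frac{\delta}{4\kappa},\qquad\Omega_E=\{z\mid|\re z-E|<\rho_E,\ \im z>-\rho_E\}.
\]
There is a finite rank operator $K'$, equal to zero if $K=0$, such that $S_\varepsilon(z)=(P_\varepsilon(i\delta)+K'-z)^{-1}$ exists for $z\in\Omega_E$ and $0\le\varepsilon\le\rho_E$. It satisfies
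\begin{equation}\label{eq-res}
\|S_\varepsilon(z)f\|_1+\sqrt\varepsilon\,\|S_\varepsilon(z)f\|_Q\le C\|f\|.
\end{equation}
As $\varepsilon\to0$, we have $S_\varepsilon(z)\to S_0(z)$ weakly, locally uniformly in $z$.
\end{lemma}

\begin{proof}
The operator $G=\Lambda^{-1}(P-E)=1-(E+E_0)\Lambda^{-1}$ is self-adjoint on $L^2$, and bounded on $H^1$ and $\mathcal H_Q$. For small $\delta$ the multiplier
\[
T=-i+\kappa\delta G
\]
is invertible on these three spaces. We set $K'=\delta(T^*)^{-1}K$, so that $(Tu,K'u)=\delta(u,Ku)$.

Write $\mathcal L=P_\varepsilon(i\delta)-z$. By Lemma~\ref{lem-an}, $P(i\delta)=P-i\delta M+O(\delta^2)$ on $H^1$, and $Q(i\delta)=Q+O(\delta)$ on $\mathcal H_Q$. Since $(Gu,u)$ is real, we obtain
\begin{align*}
\re(-iu,\mathcal Lu)&=\delta(u,Mu)+\varepsilon(u,Qu)+\im z\,\|u\|^2+O\bigl(\delta^2\|u\|_1^2+\varepsilon\delta\|u\|_Q^2\bigr),\\
\re(Gu,\mathcal Lu)&=\|(P-E)u\|_{-1}^2+(E-\re z)(Gu,u)+O\bigl(\delta\|u\|_1^2+\varepsilon\|u\|_Q^2\bigr).
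\end{align*}
We add $\kappa\delta$ times the second line to the first, and use \eqref{eq-M}. For $z\in\Omega_E$, $\varepsilon\le\rho_E$ and small $\delta$, this gives
\begin{align*}
\re(Tu,(\mathcal L+K')u)&\ge4\rho_E\|u\|_1^2+\varepsilon\|u\|_Q^2-(\rho_E+\varepsilon)\|u\|^2-C\delta\bigl(\delta\|u\|_1^2+\varepsilon\|u\|_Q^2\bigr)\\
&\ge\rho_E\|u\|_1^2+\tfrac\varepsilon2\|u\|_Q^2.
\end{align*}
The Lax-Milgram theorem and the invertibility of $T$ give the existence of $S_\varepsilon(z)$ and \eqref{eq-res}.

Let $u_\varepsilon=S_\varepsilon(z)f$. By \eqref{eq-res}, $u_\varepsilon$ is bounded in $H^1$, and $\varepsilon(\varphi,Q(i\delta)u_\varepsilon)=O(\sqrt\varepsilon)$ for $\varphi\in H^1\cap\mathcal H_Q$. Such $\varphi$ are dense in $H^1$. Hence every weak limit point of $u_\varepsilon$ solves $(P(i\delta)+K'-z)u=f$, and so equals $S_0(z)f$. The convergence is locally uniform by Vitali's theorem.
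\end{proof}

\begin{remark}\label{rem-unif}
The range of $\delta$ and the constant $C$ depend on $Q$ only through two quantities. These are the norm of $\Lambda^{-1}$ on $\mathcal H_Q$, and the bound for the forms $Q(\theta)$ on $\mathcal H_Q$ in a fixed disc $|\theta|<\theta_0$.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm-1} and \ref{thm-2}]
The assertion on $\mathcal T$ is Lemma~\ref{lem-T}. For $z\in\Omega_E$ we have
\[
P_\varepsilon(i\delta)-z=(1-K'S_\varepsilon(z))S_\varepsilon(z)^{-1}.
\]
The determinant $\omega_\varepsilon(z)=\det(1-K'S_\varepsilon(z))$ is holomorphic in $\Omega_E$, and it is nonzero for large $\im z$. Hence the resolvent of $P_\varepsilon(i\delta)$ is meromorphic in $\Omega_E$. By the Weinstein-Aronszajn formula \cite[Section IV.6]{Kato}, the algebraic multiplicity of $z$ as an eigenvalue of $P_\varepsilon(i\delta)$ is the order of vanishing of $\omega_\varepsilon$ at $z$.

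For $\varepsilon=0$, the identity \eqref{eq-id} with $\theta=i\delta$ continues $(f,R_+(z)g)$ to $\Omega_E$. The intersection of two of the half strips $\Omega_E$ is empty or again a half strip. So these continuations agree, and Theorem~\ref{thm-1} holds with $\Omega=\bigcup_{E\in I}\Omega_E$.

We now integrate \eqref{eq-id} around a point $z\in\Omega_E$. The spaces $U_{\pm i\delta}\Lc$ are dense. Therefore the rank of the Riesz projection of $P_\varepsilon(i\delta)$ at $z$ equals $m_z$ if $\varepsilon=0$. If $\varepsilon>0$, it equals the multiplicity of $z$ as an eigenvalue of $P_\varepsilon$. Since $K'$ has finite rank, Lemma~\ref{lem-res} shows that $\omega_\varepsilon\to\omega_0$ locally uniformly. Theorem~\ref{thm-2} follows from Hurwitz's theorem.
\end{proof}

\section{The natural boundary}

Let $V$ be as in Theorem~\ref{thm-3}. Fix $E>1$ with $\sqrt E\notin\mathbb N$. On the spherical harmonics of degree $\ell$, the equation $(P_\varepsilon-z)u=0$ becomes
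\begin{equation}\label{eq-ode}
-u''+\Bigl(\frac{\nu^2-1/4}{r^2}+V(r)-i\varepsilon r^2-z\Bigr)u=0,\qquad\nu=\ell+\frac{d-2}2.
\end{equation}
We take $\nu$ large, and set
\[
p(s,z)=(z-s^{-2})^{1/2},\qquad s_*(z)=(z-1)^{-1/2}.
\]
Thus $p(s_*,z)=1$. We choose constants $0<s_0<s_1<s_2$ with
\[
s_0^{-2}>E+\|V\|_\infty+3,\qquad E^{-1/2}<s_1<s_*(E)<s_2,
\]
where $s_2$ is large. We write $r_j=\nu s_j$ and $r_*=\nu s_*(z)$. Finally $\mathbb D$ is a small disc centered at $E$, chosen after $s_2$ and independent of $\nu$. The Wronskian is $\mathcal W(f,g)=fg'-f'g$.

\subsection{Resonances of the partial waves}

For $V=0$ and $\varepsilon=0$, the outgoing solution of \eqref{eq-ode} is
\[
h(r,z)=\sqrt{\frac{\pi r}2}\,H^{(1)}_\nu(\sqrt z\,r)\exp\Bigl(\frac{i\pi}4-i\nu\int_{1/\sqrt z}^{s_1}p(s,z)\,ds\Bigr).
\]
With $h^*(r,z)=\overline{h(r,\bar z)}$, we have $\mathcal W(h^*,h)=2i$. Debye's asymptotic formula (see \cite{O}) states that
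\begin{equation}\label{eq-Deb}
h(\nu s,z)=e^{i\nu\vartheta(s,z)}\bigl(p(s,z)^{-1/2}+O(\nu^{-1})\bigr),\qquad\vartheta(s,z)=\int_{s_1}^sp(s',z)\,ds',
\end{equation}
uniformly in a complex neighborhood of $[s_1,s_2]\times\overline{\mathbb D}$. So the remainder may be differentiated in $s$. In particular, $h'/h=ip+O(\nu^{-1})$.

\begin{lemma}\label{lem-psi}
For large $\nu$ and small $\varepsilon\ge0$, the equation \eqref{eq-ode} has a solution $\psi_\varepsilon(r,z)$, holomorphic in $z\in\mathbb D$, with the following properties.
\begin{enumerate}
\item If $\varepsilon>0$ or $\im z>0$, then $\psi_\varepsilon$ belongs to the form domain near $r=\infty$.
\item For fixed $\nu$, the Cauchy data of $\psi_\varepsilon$ at $r_2$ converge to those of $\psi_0$ as $\varepsilon\to0$, locally uniformly in $z$.
\item At $r=r_2$ we have $\psi_0'/\psi_0=h'/h+O(\nu^{-\mu})$ and $\mathcal W(h^*,\psi_0)=2i$, uniformly in $z$.
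\end{enumerate}
\end{lemma}

\begin{proof}
We set $t=r-r_2$. We apply Lemma~\ref{lem-res} on the line, with $P=P_\per=D_t^2$, $\Gamma=\pi\mathbb Z$, $K=0$ and $Q=(r_2+|t|)^2$. Note that $E\notin\mathcal T$.

The two quantities in Remark~\ref{rem-unif} are bounded independently of $r_2\ge1$. For the first one, use the weight $w=(1+Q)^{1/2}$, which satisfies $|w'|\le w$. For the second one, write $Q=r_2^2+2r_2|t|+t^2$ and apply Lemma~\ref{lem-ad} to $|t|$ and $t^2$. So $\Omega_E$ and the constant in \eqref{eq-res} do not depend on $\nu$ or $s_2$.

Now consider the perturbations
\[
W_1(t)=1_{t>0}\frac{\nu^2-1/4}{(r_2+t)^2},\qquad W_2(t)=1_{t>0}V(r_2+t).
\]
They satisfy \eqref{eq-S} with $m=0$ and a fixed $L$, and with $C_0=O(s_2^{-2})$ and $C_0=O(r_2^{-\mu})$ respectively. For $t>0$ this follows from the bounds on $r^{-2}$ and $V$. For $t\le0$, the difference of order $n$ is at most $2^n\|W_j\|_\infty$, and it vanishes unless $|t|\le n\pi$. By Lemma~\ref{lem-ad}, if $\delta$ is small then
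\[
\|W_1(i\delta)\|=O(s_2^{-2}),\qquad\|W_2(i\delta)\|=O(r_2^{-\mu}).
\]
For large $s_2$, a Neumann series shows that \eqref{eq-res} remains true when $W_1$, or $W_1+W_2$, is added to $D_t^2$. So does the weak convergence, by the same proof.

Let $f=1_{[-1,0]}e^{i\sqrt Et}$. By \eqref{eq-id},
\[
u_\varepsilon=(D_t^2+W_1+W_2-i\varepsilon Q-z)^{-1}f
\]
extends holomorphically to $\Omega_E$ with values in $L^2_{\mathrm{loc}}$. For $\varepsilon>0$ the operator has no eigenvalue in $\Omega_E$, so the extension is still given by the resolvent. On $t>0$, the function $u_\varepsilon$ solves \eqref{eq-ode}. If $u''=qu$ on $[0,1]$ and $\chi$ vanishes near $t=1$, then
\[
\chi(0)u'(0)-\chi'(0)u(0)=\int_0^1(\chi''-q\chi)u\,dt.
\]
So the Cauchy data of $u_\varepsilon$ at $t=0$ converge as $\varepsilon\to0$.

For $\varepsilon=0$, by the resolvent identity, these data change by $O(\nu^{-\mu})$ when $W_2$ is removed, and by a further $O(s_2^{-2})$ when $W_1$ is removed. Without either potential they are
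\[
(1,i\sqrt z)\,\frac{i}{2\sqrt z}\int e^{-i\sqrt zt}f(t)\,dt,
\]
and the first entry does not vanish near $E$. With $W_1$ alone, the solution is a multiple of $h$ for $\im z>0$, and hence for all $z\in\mathbb D$. Thus $u_0'/u_0=h'/h+O(\nu^{-\mu})$ at $r_2$. It follows from \eqref{eq-Deb} that $\mathcal W(h^*,u_0)\ne0$ at $r_2$. We divide $u_\varepsilon$ by this number over $2i$, and extend the result to $r>0$ as a solution of \eqref{eq-ode}.
\end{proof}

On $(0,r_0)$, the real part of the coefficient of $u$ in \eqref{eq-ode} is at least $1$. By the Lax-Milgram theorem there is a unique solution $\phi_\varepsilon(r,z)$ which is in the form domain near $0$ and satisfies $\phi_\varepsilon(r_0,z)=1$. It is holomorphic in $z$ and continuous in $\varepsilon\ge0$. The solution $\phi_0$ is real for real $z$. Since the coefficients are uniformly bounded on $[r_0-1,r_0]$, we have $\phi_0'(r_0,z)=O(1)$. We set
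\[
F_\varepsilon(z)=\mathcal W(\phi_\varepsilon,\psi_\varepsilon).
\]
For fixed $\nu$, we have $F_\varepsilon\to F_0$ locally uniformly. For small $\varepsilon>0$, the zeros of $F_\varepsilon$ are eigenvalues of $P_\varepsilon$. The zeros of $F_0$ are the resonances of the partial wave. From now on we omit the index $\varepsilon=0$.

The coefficients of \eqref{eq-ode} are uniformly bounded on $[r_0,r_2]$. So the size of the Cauchy data of $\phi$ at $r_2$ lies between $e^{-C\nu}$ and $e^{C\nu}$. By Lemma~\ref{lem-psi}(3), $\psi(r_2)=h(r_2)(1+O(\nu^{-\mu}))$, and $\im(\psi'/\psi)(r_2)\ge c>0$. Evaluating $F$ at $r_2$, we get
\begin{equation}\label{eq-F}
|F(z)|\le e^{C\nu}\ \text{ on }\mathbb D,\qquad|F(z)|\ge e^{-C\nu}\ \text{ on }\mathbb D\cap\R.
\end{equation}
By self-adjointness, $F$ has no zero with $\im z>0$. So all its zeros lie in $\im z<0$.

\subsection{Bragg reflection}

For real $z\in\mathbb D$ and a solution $u$ of \eqref{eq-ode}, we define $y_u=(y_u^+,y_u^-)$ by
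\[
y_u^+=\frac{\mathcal W(h^*,u)}{2i},\qquad y_u^-=-\frac{\mathcal W(h,u)}{2i}.
\]
Then $u=y_u^+h+y_u^-\bar h$, and
\[
y_u'=\mathsf By_u,\qquad\mathsf B=\frac V{2i}\begin{pmatrix}|h|^2&\bar h^2\\-h^2&-|h|^2\end{pmatrix}.
\]
We set $\eta=\nu^{1/2-\mu}$, which tends to zero, and
\[
\Psi(z)=2\bigl(\vartheta(s_*(z),z)-s_*(z)\bigr),\qquad c(z)=\frac\lambda4\sqrt\pi\,e^{i\pi/4}s_*(z)^{3/2-\mu}.
\]
The function $\Psi$ is holomorphic in $\mathbb D$ and real on the real axis. There $\Psi'(z)=\int_{s_1}^{s_*}p^{-1}ds>0$.

\begin{lemma}\label{lem-Br}
Uniformly for real $z\in\mathbb D$, as $\nu\to\infty$,
\[
y_\psi^+(r_1)=1+o(\eta),\qquad y_\psi^-(r_1)=\eta\,c(z)e^{i\nu\Psi(z)}+o(\eta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-psi}(3), $y_\psi(r_2)=(1,0)+O(\nu^{-\mu})$. On $[r_1,r_2]$, the entries of $\mathsf B$ are, up to $O(\nu^{-\mu-1})$, sums of terms $\nu^{-\mu}g(r/\nu)e^{i\varphi(r)}$. Here $g$ is bounded in $C^1$, and $\varphi$ is one of
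\[
\pm2r,\qquad\pm2(\nu\vartheta+r),\qquad\pm2(\nu\vartheta-r),\qquad\text{with }\vartheta=\vartheta(r/\nu,z).
\]
Only the last two phases have a stationary point. Their derivative $\pm2(p-1)$ vanishes at $r_*$, and their second derivative is of size $\nu^{-1}$.

Define $\mathsf C(r)=\int_r^{r_2}\mathsf B$ for $r>r_*$, and $\mathsf C(r)=\int_r^{r_1}\mathsf B$ for $r<r_*$. Van der Corput's lemma gives
\[
\|\mathsf C(r)\|\le C\nu^{1-\mu}\min\bigl(\nu^{-1/2},|r-r_*|^{-1}\bigr).
\]
Therefore $\|\mathsf C\|=O(\eta)$ and, because $\mu>1/2$,
\[
\int_{r_1}^{r_2}\|\mathsf C\mathsf B\|\,dr=O(\nu^{1-2\mu}\log\nu)=o(\eta).
\]
On each side of $r_*$ we have $((1+\mathsf C)y_\psi)'=\mathsf C\mathsf By_\psi$. By Gronwall's inequality $y_\psi$ is bounded, and $(1+\mathsf C)y_\psi$ is constant on each side up to $o(\eta)$. Matching at $r_*$, we obtain
\[
y_\psi(r_1)=\Bigl(1-\int_{r_1}^{r_2}\mathsf B\,dr\Bigr)y_\psi(r_2)+o(\eta).
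\]
The terms with nonstationary phases contribute $O(\nu^{-\mu})=o(\eta)$. Hence $y_\psi^+(r_1)=1+o(\eta)$, and
\[
y_\psi^-(r_1)=\frac\lambda4\nu^{1-\mu}\int_{s_1}^{s_2}s^{-\mu}p^{-1}e^{2i\nu(\vartheta-s)}ds+o(\eta).
\]
Since $\partial_sp=s_*^{-3}$ at $s=s_*$, the stationary phase formula completes the proof.
\end{proof}

\subsection{Accumulation of the resonances}

The reflected wave in Lemma~\ref{lem-Br} has polynomial size and oscillates at frequency $\nu$ in $z$. We show that this is incompatible with a disc free of resonances.

\begin{lemma}\label{lem-zero}
Let $B(E,\rho)\subset\mathbb D$. For all sufficiently large $\nu$, the function $F$ has a zero in $B(E,\rho)$.
\end{lemma}

\begin{proof}
Suppose that there is no zero for a sequence of $\nu\to\infty$. By \eqref{eq-F} and the Borel-Carath\'eodory inequality, $\log F(z)-\log F(E)=O(\nu)$ in $B(E,\rho/2)$. On $J=[E-\rho/4,E+\rho/4]$ we may therefore write
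\[
-\bar F/F=e^{i\nu\Theta},
\]
where $\Theta$ is real and each derivative $\Theta^{(j)}$, $j\ge1$, is bounded uniformly in $\nu$.

We evaluate everything at $r=r_1$, and set
\[
\zeta_\phi=y_\phi^+/y_\phi^-,\qquad\zeta_\psi=y_\psi^-/y_\psi^+.
\]
Since $\phi$ is real on $J$, we have $y_\phi^-=\overline{y_\phi^+}$ and $|\zeta_\phi|=1$. Moreover $F=2iy_\phi^-y_\psi^+(1-\zeta_\phi\zeta_\psi)$. By Lemma~\ref{lem-Br}, on $J$,
\begin{equation}\label{eq-key}
\begin{split}
e^{i\nu\Theta}&=\frac{\zeta_\phi-\overline{\zeta_\psi}}{1-\zeta_\phi\zeta_\psi}+o(\eta)\\
&=\zeta_\phi-\eta\,\bar c\,e^{-i\nu\Psi}+\eta\,c\,e^{i\nu\Psi}\zeta_\phi^2+o(\eta).
\end{split}
\end{equation}
Fix a nonzero $\chi\ge0$ in $C_c^\infty$ of the interior of $J$. We need two estimates.

The first one is
\begin{equation}\label{eq-i}
\int\chi\,c^je^{ij\nu\Psi}\zeta_\phi^j\,dz=O(\nu^{-\infty}),\qquad j=1,2.
\end{equation}
To prove it, we write
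\[
\zeta_\phi=-\frac{h^*}h\cdot\frac{\phi'/\phi-h^{*\prime}/h^*}{\phi'/\phi-h'/h}.
\]
For $\im z>0$ we have $\im(\phi'\bar\phi)(r_1)=-\im z\int_0^{r_1}|\phi|^2dr<0$. On the other hand, \eqref{eq-Deb} shows that $\im(h'/h)$ is bounded below by a positive constant, and that $h^*/h$ is bounded at $r_1$. So $\zeta_\phi$ extends to a holomorphic function on $\mathbb D\cap\{\im z\ge0\}$, bounded uniformly in $\nu$. Also $|e^{i\nu\Psi}|\le e^{-\nu\im z/C}$ for small $\im z\ge0$, because $\Psi'>0$. Stokes' formula, applied with an almost analytic extension of $\chi c^j$, gives \eqref{eq-i}.

The second estimate is
\begin{equation}\label{eq-ii}
\int\chi\,c\,e^{i\nu(\Psi+\Theta)}dz=O(\nu^{-\infty}).
\end{equation}
We consider continuous branches of the arguments on $J$. By \eqref{eq-key}, the function $\nu\Theta-2\arg y_\phi^+$ is constant up to $o(1)$. By \eqref{eq-Deb},
\[
y_\phi^+=\tfrac12p^{-1/2}(p\phi-i\phi')(1+O(\nu^{-1})).
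\]
So $\arg y_\phi^+$ and $\arg(\phi-i\phi')$ differ by $O(1)$. The latter is increasing in $z$, since its derivative is $\int_0^{r_1}\phi^2dr/(\phi^2+\phi'^2)$. Hence $\Theta(z+t)-\Theta(z)\ge-C/\nu$ whenever $t>0$ and both points lie in $J$. We take $t=\nu^{-1/2}$ and use the bound on $\Theta''$. This gives $\Theta'\ge-C\nu^{-1/2}$ on the support of $\chi$. Thus $\Psi'+\Theta'$ has a positive lower bound there, and \eqref{eq-ii} follows by repeated integration by parts.

Now we multiply \eqref{eq-key} by $\chi\,c\,e^{i\nu\Psi}$ and integrate. By \eqref{eq-i} and \eqref{eq-ii}, we obtain
\[
\eta\int\chi|c|^2dz=o(\eta).
\]
This is a contradiction, since $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Let $E>1$ with $\sqrt E\notin\mathbb N$, and let $\rho>0$ be small. By Lemma~\ref{lem-zero}, for some $\nu$ the function $F$ has a zero $z_0\in B(E,\rho)$, and $\im z_0<0$. By Hurwitz's theorem $z_0$ is a limit of zeros of $F_\varepsilon$, so $z_0\in\Sigma$. Such $E$ are dense in $[1,\infty)$, and $\Sigma$ is closed. This proves (2).

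In the corresponding partial wave, $R_+(z)$ has the kernel $\phi(r',z)\psi(r,z)/F(z)$ for $r'<r$. Neither $\phi(\cdot,z_0)$ nor $\psi(\cdot,z_0)$ vanishes on an interval. So there are $f,g\in L^2(\{|x|<1\})$ such that $(f,R_+(z)g)$ has a pole at $z_0$. Consequently, there is no disc centered in $(1,\infty)$ to which all these matrix elements continue holomorphically.

Let $N\in\mathbb N$, and let $B$ be a disc with rational center in $(1,\infty)$ and rational radius. Let $\mathcal N_{B,N}$ be the set of $f\in L^2(\{|x|<1\})$ such that $(f,R_+(z)f)$ continues to a holomorphic function on $B$ bounded by $N$. This set is closed by Montel's theorem. If it had an interior point, the parallelogram and polarization identities would continue every $(f,R_+(z)g)$ holomorphically to $B$. We have just excluded this. So the union of the sets $\mathcal N_{B,N}$ is meager. It contains every $f$ for which $(f,R_+(z)f)$ continues meromorphically through some point of $[1,\infty)$. This proves (1).
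\end{proof}

\end{document}
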